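\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}
\usepackage[T1]{fontenc}

\newcommand\buchi{B\"{u}chi}
\newcommand\nht{\mathsf{nht}}
\newcommand\lir{\mathsf{lir}}
\newcommand\PP{\mathcal P}
\newcommand\RR{\mathcal R}
\newcommand\DD{\mathcal D}
\newcommand\F{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand\qed{\hfill $\Box$}
\newenvironment{proof}{\noindent\textbf{Proof. }}{\nopagebreak\qed\medskip}
\newenvironment{proofidea}{\noindent\textit{Proof idea. }}{\nopagebreak\medskip}

\begin{document}

\title{Determinising Parity Automata, One Split at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schewe and Varghese determinise parity automata with nested history trees.
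Their main theorem says that the resulting Rabin automata have the least possible number of states, and that the resulting parity automata are within a factor of $1.5$ of the smallest Streett automata.
We give a short and self-contained proof.
We write the trees in binary form, where a transition takes two steps, and we obtain both lower bounds from one induction that uses no games.
The proof also gives more: the first bound holds for all Muller conditions, and the factor of $1.5$ becomes $1$.
\end{abstract}

\section{Introduction}

Algorithms for reactive synthesis often begin by determinising an $\omega$-automaton, and this step tends to dominate their cost.
For \buchi\ automata, the cost has been narrowed down in a long line of work.
Safra's construction \cite{Safra} was adapted to parity acceptance by Piterman \cite{Piterman} and refined to history trees by Schewe \cite{Schewe}, and Colcombet and Zdanowski \cite{CZ} gave a matching lower bound for Rabin acceptance.

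Schewe and Varghese \cite{SV} took the step to nondeterministic parity automata with $n$ states and priorities $1,\ldots,c$.
They use \emph{nested history trees} as the states of a deterministic Rabin automaton, and add \emph{later introduction records} to obtain a deterministic parity automaton.
Let $\nht(n,c)$ and $\lir(n,c)$ be the numbers of these trees without and with records.
Their main theorem is that, in the worst case, a deterministic Rabin automaton needs $\nht(n,c)$ states, and a deterministic Streett or parity automaton needs more than $\frac23\lir(n,c)$ states.
The proof rests on a seven-step transition mechanism and on two families of games.
It uses the memoryless determinacy of Rabin games and, for each family, a progress argument and a four-way comparison of pairs of trees.

In this paper, we prove the following stronger statements for all $n\geq1$ and $c\geq2$.
\begin{itemize}
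\item $\nht(n,c)$ states suffice for Rabin acceptance, and $\lir(n,c)$ states suffice for parity acceptance (Theorems \ref{thm:rabin} and \ref{thm:parity}).
\item In the worst case, $\nht(n,c)$ states are necessary even for Muller acceptance, and $\lir(n,c)$ states are necessary even for Streett acceptance (Theorem \ref{thm:lower}).
\end{itemize}

The simplification comes from viewing a nested history tree as the result of repeatedly splitting a set of states in two.
For the lower bound, we never compare two trees, and we do not refer to the transitions of the automata we construct.
We consider one split only, and show that any deterministic automaton contains disjoint sets of states, one for each outcome of this split.
The reason is that, for two loops $x$ and $y$ at the same state, no acceptance condition can tell $(xy)^\omega$ from $(xyx)^\omega$.
Each of the sets is a smaller instance of the same problem, and induction does the rest.
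The only result we use without proof is K\"onig's lemma.

\paragraph*{Transition-based acceptance.}
As in \cite{CZ,SV}, acceptance is defined on transitions, and the alphabet may depend on $n$ and $c$.
The exact bounds refer to this model.

\paragraph*{Related work.}
The closest work is \cite{SV}, from which we take the statement, the trees, and the records.
Our construction is a variant of theirs with the same states.
It combines Safra's ideas with the breakpoints of Miyano and Hayashi \cite{MH}.
Keeping only the best copy of each state in a lexicographic order is familiar from Muller--Schupp style constructions \cite{MS,FKVW}, and L\"oding and Pirogov \cite{LP} have shown that there is freedom in how much of a tree one merges.

Full automata are due to Yan \cite{Yan}, whose $\Omega((0.76n)^n)$ lower bound for \buchi\ automata already covers Muller acceptance.
Inductive lower bounds that exploit unions of accepting loops in Streett automata were given by L\"oding \cite{Loeding}.
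Casares, Colcombet, and Fijalkow \cite{CCF} descend through disjoint bottom components to prove that Zielonka tree automata are minimal, and our induction has the same shape.
Lemma \ref{lem:split} is reminiscent of the minimality of Fischer covers \cite{Fischer} and of the use of safe languages in \cite{AK,CLW}.
To our knowledge, this lemma, the exact bound for Muller acceptance, and the exact bounds for Streett and parity acceptance are new.

\section{Preliminaries}

We write $[c]=\{1,\ldots,c\}$.
An automaton has a finite set $Q$ of states, a finite alphabet $\Sigma$, a non-empty set $I\subseteq Q$ of initial states, transitions $(p,\sigma,q)$, and an acceptance condition.
It accepts an infinite word if it has an accepting infinite run on this word that starts in $I$.
It is \emph{deterministic} if $|I|=1$ and each state has at most one transition for each letter.
Following \cite{SV}, automata may block, and they may move to an accepting sink $\top\notin Q$, which is not counted as a state.

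Let $X$ be the set of transitions that a run takes infinitely often.
A \emph{Muller} condition is an arbitrary condition on $X$.
A \emph{Rabin} condition is a set of pairs $(A,R)$ of sets of transitions, and requires that, for some pair, $X$ meets $A$ but not $R$.
A \emph{Streett} condition is a set of pairs $(G,B)$, and requires that, for every pair, $X$ meets $G$ if it meets $B$.
A \emph{parity} condition gives each transition a priority in $[c]$, and requires that the highest priority in $X$ is even.
It is a special case of both Rabin and Streett conditions.
\buchi\ automata are the parity automata with $c=2$.
One-pair Rabin automata are those with $c=3$: use priority $3$ on $R$, $2$ on $A\smallsetminus R$, and $1$ elsewhere.

In a deterministic automaton, $zx$ is the state reached from $z$ on the finite word $x$.
A non-empty word $x$ is a \emph{loop at $z$} if $zx=z$.
If $x$ and $y$ are loops at $z$, and $L$ is the language accepted from $z$, then
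\begin{align}
(xy)^\omega\in L &\iff (xyx)^\omega\in L && \text{for Muller automata, and} \tag{M}\\
x^\omega,y^\omega\in L &\implies (xy)^\omega\in L && \text{for Streett automata.} \tag{S}
\end{align}
In (M), the two runs use the same transitions.
In (S), a transition from $B$ lies on one of the two loops, and this loop then has a transition from $G$.

\section{Determinisation}

We fix a parity automaton $\PP$ with $|Q|=n$ states and priorities in $[c]$, where $c\geq2$, and put $e=2\lfloor c/2\rfloor$.
We first describe the data structure, then the Rabin automaton, and then the parity automaton.

\subsection{Binary history trees}

The \emph{skeleton of type $c$} is the following tree, whose nodes are words over $\{0,1\}$.
The root $\varepsilon$ has type $c$.
A node of type $1$ is a \emph{leaf}.
A node $v$ of type $k\geq2$ is an \emph{inner} node with two children:
\[
v0 \text{ has type } k-1, \qquad v1 \text{ has the least odd type } \geq k.
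\]
Nodes are called even or odd according to their type.
Note that an even node never ends in $1$, and that, for even $k$, a node of type $<k$ has only descendants of type $<k$.

A \emph{branch} is a maximal path from the root, which we write as a leaf or as an infinite word.
We write $v0^*$ for the leaf reached from $v$ by $0$-steps.
For a partial map $d$ from $Q$ to branches, $d[v]$ is the set of states $q$ such that $d(q)$ passes through $v$.
We call $v$ \emph{occupied} if $d[v]\neq\emptyset$.

\begin{definition}
A \emph{binary history tree} (BHT) is a non-empty partial map $d$ from $Q$ to leaves such that $v0$ is occupied for every occupied inner node $v$.
A \emph{record} for $d$ is a list of its occupied inner nodes in which every node comes after its parent, and every even node comes immediately after its parent (if it has one).
\end{definition}

Thus, an occupied inner node $v$ splits $d[v]$ into a non-empty part $d[v0]$ and the rest, $d[v1]$.

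\begin{lemma}\label{lem:size}
A BHT has at most $ne/2$ occupied even nodes and at most $ne$ occupied inner nodes.
\end{lemma}

\begin{proof}
For even $k$, consider the occupied nodes $v$ of type $k$.
The sets $d[v0]$ are non-empty, and they are pairwise disjoint, as no node of type $k$ lies below any $v0$.
So there are at most $n$ nodes for each of the $e/2$ even types.
Each occupied odd inner node has an occupied even child.
\end{proof}

BHTs are the usual `first child, next sibling' encoding of the nested history trees of \cite{SV}.
We recall the latter, leaving out the `Rabin roots', which only group siblings together.
For even $a\geq2$, a \emph{level $a$ tree} has a root labelled by a set $U\subseteq Q$.
The root has a possibly empty sequence of level $a$ subtrees, whose labels are disjoint subsets of $U$ and leave a non-empty remainder $H\subseteq U$.
If $a>2$, it has a second sequence of subtrees, of level $a-2$, whose labels partition $H$.
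A nested history tree is a level $c$ tree if $c$ is even, and a non-empty sequence of level $c-1$ trees with disjoint labels if $c$ is odd.
A later introduction record lists the nodes such that each comes after its ancestors and after its older siblings in the same sequence.

\begin{lemma}\label{lem:same}
There are $\nht(n,c)$ BHTs, and $\lir(n,c)$ pairs of a BHT and a record for it.
\end{lemma}

\begin{proof}
An occupied even node $v$ of type $a$ encodes a level $a$ tree with $U=d[v]$ and $H=d[v0]$, whose two sequences are encoded at $v1$ and at $v0$.
An odd inner node $u$ encodes the sequence of trees at $u0,u10,u110,\ldots$.
The BHT condition says that the remainders are non-empty and that the sequences have no gaps, so this is a bijection.
A record is determined by its even entries.
That an odd inner node $u$ comes after its parent says that $u0$ comes after the preceding sibling in its sequence or, if there is none, after the owner of this sequence.
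\end{proof}

\subsection{Determinising to Rabin automata}

The \emph{preferred} child of an inner node $v$ is $v0$ if $v$ is odd, and $v1$ if $v$ is even.
Of two branches, the \emph{better} one takes the preferred child at the node where they part.
This is a lexicographic, and hence a total, order.

A priority $j\in[c]$ moves a leaf $\ell$ to a branch $\ell\oplus j$.
We put $\ell\oplus1=\ell$.
For $j\geq2$, the first node of type $<j$ on $\ell$ has the form $u0$, where $u$ has type $j$, and we put $\ell\oplus j=u1^\omega$.

\begin{lemma}\label{lem:move}
Let $k$ be even, and let $v$ be a node of type $\geq k$.
\begin{enumerate}
\item[(a)] If $\ell$ passes through $v$ and $j\leq k$, then $\ell\oplus j$ passes through $v$.
\item[(b)] If $v$ has type $k$ and $\ell$ passes through $v0$, then $\ell\oplus j$ passes through $v0$ for $j<k$, and through $v1$ for $j=k$.
\item[(c)] If $v$ has type $k$ and $\ell\oplus j$ passes through $v$, then $\ell$ passes through $v$ and $j\leq k$.
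\end{enumerate}
\end{lemma}

\begin{proof}
The case $j=1$ is trivial, so let $\ell\oplus j=u1^\omega$ as above.
All prefixes of $v$ have type $\geq k$.
Hence $v$ is a prefix of $u$ in (a), while in (b) $v0$ is a prefix of $u$ for $j<k$, and $u=v$ for $j=k$.
In (c), $v$ does not end in $1$.
It is therefore a prefix of $u$, and all prefixes of $u$ have type $\geq j$.
\end{proof}

\paragraph*{Construction.}
The states of the deterministic Rabin automaton $\RR$ are the BHTs.
The initial state maps all states in $I$ to $0^*$.
The successor $d'$ of $d$ on a letter $\sigma$ is obtained in two steps.
\begin{enumerate}
\item \emph{Move.}
Each transition $(p,\sigma,q)$ of $\PP$ with $p\in d[\varepsilon]$ \emph{offers} the branch $d(p)\oplus j$ to $q$, where $j$ is its priority.
Let $g(q)$ be the best branch offered to $q$, if there is one.
\item \emph{Reset.}
An inner node $v$ \emph{fires} if $g[v0]=\emptyset$ and no proper prefix of $v$ has this property.
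If $g(q)$ passes through a firing node $v$, then $d'(q)=v0^*$.
Otherwise, $d'(q)=g(q)$.
\end{enumerate}
A node is \emph{stable} in this transition if none of its proper prefixes fires.
There is a Rabin pair for each even node $v$ that is occupied in some BHT.
It requires that $v$ is almost always stable and fires infinitely often.

The domain $d[\varepsilon]$ is the set of states that $\PP$ can currently be in.
We let $\RR$ block when this set becomes empty, and move to $\top$ when $\PP$ can do so.
The two automata agree on words where this happens, and we disregard such words from now on.

The result $d'$ is a BHT.
Indeed, each branch $u1^\omega$ contains a firing node, because the sets $g[u1^i0]$ are disjoint and so one of them is empty.
Hence $d'$ maps to leaves.
Let $v$ be an occupied inner node of $d'$.
If a prefix $f$ of $v$ fires, then $v$ and $v0$ lie on $f0^*$.
Otherwise, $d'[v0]=g[v0]\neq\emptyset$.
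The following facts are immediate from the reset step, and we use them freely.
\begin{itemize}
\item If $v$ is stable, then $d'[v]=g[v]$. If $v$ is also even, then this set is non-empty.
\item If $v$ fires, then $d'[v0]=d'[v]$. If $v$ is stable and does not fire, then its children are stable.
\end{itemize}

\paragraph*{Notation.}
We fix an input word.
Step $i$ of the run of $\RR$ on this word leads from $d_i$ through $g_i$ to $d_{i+1}$.

\begin{lemma}\label{lem:complete}
$L(\PP)\subseteq L(\RR)$.
\end{lemma}

\begin{proofidea}
An accepting run settles below some deepest node, and this node has to keep firing.
\end{proofidea}

\begin{proof}
Let $q_0q_1\ldots$ be a run of $\PP$ whose highest recurring priority $k$ is even.
Call a node $v$ \emph{settled} if it has type $\geq k$ and, for almost all $i$, $v$ is stable in step $i$ and $q_i\in d_i[v]$.
The root is settled.
By Lemma \ref{lem:size}, we can choose a settled node $v$ without a settled child.
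We only consider steps so late that these two conditions hold and the run sees no priority $>k$.

Let $w$ be the preferred child of $v$. It has type $\geq k$.
We have $q_{i+1}\in d_{i+1}[v]=g_i[v]$.
So, whenever $q_{i+1}$ is offered a branch through $w$, its best offer passes through $w$ as well.
With Lemma \ref{lem:move}(a), we get
\begin{equation}\label{eq:stay}
q_i\in d_i[w]\implies q_{i+1}\in g_i[w].
\end{equation}

Assume that $v$ fires only finitely often.
Then both children of $v$ are eventually always stable, and by (\ref{eq:stay}) the run eventually stays below one of them.
As this child is not settled, it has type $<k$.
So it is $v0$, and $v$ has type $k$.
But by Lemma \ref{lem:move}(b), the next transition of the run with priority $k$ offers a branch through $w=v1$, and the run leaves $v0$.
This contradiction shows that $v$ fires infinitely often.

If $v$ were odd, then a firing would put the run below $w=v0$.
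By (\ref{eq:stay}), the run would stay there, and $v$ would never fire again.
So $v$ is even, and its Rabin pair is satisfied.
\end{proof}

\begin{lemma}\label{lem:sound}
$L(\RR)\subseteq L(\PP)$.
\end{lemma}

\begin{proof}
Let $v$ be a node of even type $k$ that fires infinitely often and is stable in all steps $i\geq i_0$.
For each $i$ and each $q\in d_{i+1}[\varepsilon]$, select a transition that offers $g_i(q)$ to $q$.
For $i\geq i_0$, the set $d_{i+1}[v]=g_i[v]$ is non-empty.
By Lemma \ref{lem:move}(c), the transitions selected for its states start in $d_i[v]$ and have priority $\leq k$.
Following selected transitions backwards and applying K\"onig's lemma, we obtain a run $q_0q_1\ldots$ of $\PP$ along selected transitions such that, from $i_0$ onwards, $q_i\in d_i[v]$ and all priorities are $\leq k$.

After each firing of $v$ in a step $i\geq i_0$, this run is below $v0$.
By Lemma \ref{lem:move}(b), it remains there, and prevents $v$ from firing, as long as it sees only priorities $<k$.
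Hence it sees $k$ infinitely often, and is accepting.
\end{proof}

\begin{theorem}\label{thm:rabin}
$\RR$ is a deterministic Rabin automaton with $\nht(n,c)$ states that is equivalent to $\PP$.
\end{theorem}

\subsection{Determinising to parity automata}

In a record, odd and even nodes alternate, because each odd entry $u$ is followed by $u0$.
We number the positions from $1$ if $c$ is odd, and from $2$ if $c$ is even.
Each node then has the parity of its position, and the last position is at most $ne$.

The states of the automaton $\DD$ are the BHTs with a record.
It starts in the initial state of $\RR$ with any record, and updates the BHT like $\RR$.
From the record, it deletes the nodes that are not stable and the odd nodes that fire.
It then appends the missing occupied inner nodes of $d'$ in lexicographic order (prefixes first, $0$ before $1$).
The result is a record for $d'$: the surviving entries are closed under prefixes, an odd entry $u$ survives iff $u0$ does, and the even survivors are stable and hence occupied.

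The \emph{co-priority} of a transition is the least position of a firing node in the old record, or $ne+1$ if there is none.
A run is accepting if its least recurring co-priority is even.
Replacing each co-priority $h$ by the priority $ne+2-h$ turns this into a parity condition.

\begin{theorem}\label{thm:parity}
$\DD$ is a deterministic parity automaton with $\lir(n,c)$ states and at most $ne+1$ priorities that is equivalent to $\PP$.
\end{theorem}

\begin{proof}
Let $\RR$ accept with the pair of $v$.
Then $v$ is eventually in the record and never deleted.
Its position cannot increase, so it is eventually a constant $h$.
From then on, no earlier entry is deleted, and so no earlier odd entry fires.
Thus the co-priorities $\leq h$ are eventually all even, and they occur infinitely often because $v$ keeps firing.

Conversely, let the least recurring co-priority $h$ be even.
Consider a step with co-priority $h$ after which no smaller one occurs, and let $v$ be the even node at position $h$.
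From then on, no entry before position $h$ fires.
As nodes are listed after their proper prefixes, the entries up to position $h$ are stable and are never deleted.
So $v$ remains at position $h$, remains stable, and fires infinitely often.
Hence $\RR$ accepts.
\end{proof}

\begin{lemma}\label{lem:count}
$\lir(n,2)\in\Theta\big(n!\,(n-1)!\big)$ and $\lir(n,3)\in\Theta(n!^2)$.
\end{lemma}

\begin{proof}
For $c=3$, a record is a sequence of pairs $u,u0$.
Each pair uses up one available odd node $u$ and makes two new ones available, $u1$ and $u01$.
So there are $m!$ records with $m$ even nodes.
For $c=2$, the root is followed by $m-1$ such pairs, and there are $(m-1)!$ records.
In both cases, the BHTs for a record are the partial maps from $Q$ onto the $m$ leaves $v0$ of its even nodes $v$.
There are $m!\,s_m$ of them, where $s_m$ is the number of partitions of $n+1$ elements into $m+1$ classes.
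Hence
\[
\lir(n,2)=\sum_{m=1}^n m!\,(m-1)!\,s_m \qquad\text{and}\qquad \lir(n,3)=\sum_{m=1}^n m!^2\,s_m .
\]
The last terms are $n!\,(n-1)!$ and $n!^2$.
Let $i=n-m$.
A partition is determined by the $i$ pairs that join a non-minimal element to the minimum of its class, so $s_m\leq n^{2i}/i!$.
Moreover, $n!/m!\geq (n!)^{i/n}\geq(n/3)^i$ and $n/m\leq i+1$.
In both sums, term $m$ is therefore at most $(i+1)9^i/i!$ times the last term, and these factors have a finite sum.
\end{proof}

\section{Lower Bound}

We now turn to necessity.
From the previous section we need only the definition of BHTs and records, together with Lemmata \ref{lem:size} and \ref{lem:same}.

\subsection{Full automata}

The \emph{full automaton} $\PP_n^c$ of \cite{SV} has a set $Q$ of $n$ states, all of them initial.
Its letters are the sets of triples $(p,j,q)\in Q\times[c]\times(Q\cup\{\top\})$.
There is a transition $(p,\sigma,q)$ if $\sigma$ contains some triple $(p,j,q)$.
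Its priority is the highest even such $j$ or, if all are odd, the lowest one.
We will only use letters that do not mention $\top$.

A \emph{path} over a word $\sigma_0\sigma_1\ldots$ is a sequence of triples $(q_i,j_i,q_{i+1})\in\sigma_i$.
An infinite path is \emph{accepting} if $\limsup j_i$ is even.
Replacing each $j_i$ by the priority of the corresponding transition keeps an accepting path accepting.
So $\PP_n^c$ accepts a word from a state $q$ iff the word has an accepting path from $q$.

For the induction, we consider several full automata side by side.
A \emph{block} is a pair $(U,k)$ of a non-empty set $U\subseteq Q$ and a type $k\geq1$.
A \emph{family} $\F$ is a set of blocks on disjoint sets, at most one of which has an even type.
A \emph{letter of $\F$} is a set of triples such that
\begin{itemize}
\item for each triple $(p,j,q)$, the states $p$ and $q$ lie in the same block $(U,k)$ and $j\in[k]$, and
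\item each state of each block is the target of some triple.
\end{itemize}
Let $L(\F)$ be the set of infinite words over these letters that have an accepting path.
By the second condition, every path can be extended backwards over every letter.
In particular, membership in $L(\F)$ does not depend on finite prefixes.

\begin{definition}
An \emph{$\F$-system} is a finite non-empty set $Z$ with a total transition function $(z,\sigma)\mapsto z\sigma$ for the letters of $\F$, such that (M) holds with $L=L(\F)$ for all loops $x,y$ at a common state.
It is a \emph{Streett} system if (S) holds for these loops, too.
\end{definition}

\subsection{Splitting a block}

A block $B=(U,k)$ of $\F$ is \emph{eligible} if $k\geq2$ and all other blocks are odd.
For $\emptyset\neq P\subseteq U$, the family $\F[B,P]$ is obtained by replacing $B$ with $(P,k-1)$ and $(U\smallsetminus P,k')$, where $k'$ is the least odd number $\geq k$.
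The second block is omitted if $P=U$.

We fix an eligible block $B=(U,k)$ and an $\F$-system $Z$.

\paragraph*{Notation.}
For $P\subseteq U$ and a finite word $x$, let $P\cdot x$ be the set of states $q\in U$ such that
\begin{center}
\emph{some} (if $k$ is odd) or \emph{every} (if $k$ is even) path over $x$ that ends in $q$\\
starts in $P$ and avoids the priority $k$.
\end{center}
This is the subset construction for odd $k$, and the breakpoint construction for even $k$.
As paths can be extended backwards, we have $P\cdot xy=(P\cdot x)\cdot y$ and $\emptyset\cdot x=\emptyset$.

For $p\in U$ and $R\subseteq U$, the letter $\tau_{p,R}$ consists of the triples $(p,k-1,q)$ for $q\in R$, the triples $(p,k,q)$ for $q\in U\smallsetminus R$, and the triples $(q,j,q)$ for the states $q$ of each other block, where $j$ is the type of that block.
If $p\in P$, then $P\cdot\tau_{p,R}=R$.
We abbreviate $\tau_{p,U}$ to $\tau_p$.

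\begin{lemma}\label{lem:test}
Let $p\in P\subseteq U$, and let $u$ be a finite word that starts with $\tau_p$.
If $k$ is odd, then $u^\omega\in L(\F)$ iff $p\in P\cdot u$.
If $k$ is even, then $u^\omega\in L(\F)$ iff $p\notin P\cdot u$.
\end{lemma}

\begin{proof}
A path over $u^\omega$ in another block sees the odd type of that block infinitely often, and is not accepting.
In $U$, every path over $u$ starts in $p$ with priority $k-1$.
So an infinite path in $U$ is a sequence of paths over $u$ from $p$ to $p$, each with highest priority $k-1$ or $k$.
For odd $k$, an accepting path therefore exists iff some path over $u$ that ends in $p$ avoids $k$.
For even $k$, it exists iff some such path sees $k$.
\end{proof}

Consider the finite graph with the vertices $(z,P)$, for $z\in Z$ and $\emptyset\neq P\subseteq U$, and with an edge from $(z,P)$ to $(z\sigma,P\cdot\sigma)$ whenever $P\cdot\sigma\neq\emptyset$.
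Choose a strongly connected component $K$ that no edge leaves, and put
\[
Z_{B,P}=\{z\in Z\mid (z,P)\in K\}.
\]
If $(z,P)\in K$ and $p\in P$, then $(z\tau_p,U)\in K$.
Consequently,
\begin{equation}\label{eq:reach}
\text{every vertex of $K$ can be reached from $(z,P)$ by a word that starts with $\tau_p$.}
\end{equation}

\begin{lemma}\label{lem:split}
The sets $Z_{B,P}$, for $\emptyset\neq P\subseteq U$, are non-empty and pairwise disjoint.
\end{lemma}

\begin{proof}
For $(z,P)\in K$ and $p\in P$, we have $z\tau_{p,R}\in Z_{B,R}$ for every non-empty $R\subseteq U$.

Now assume that $(z,P)$ and $(z,P')$ are both in $K$, and that $p\in P\smallsetminus P'$.
By (\ref{eq:reach}), there are a word $x$ that starts with $\tau_p$ and leads from $(z,P)$ to $(z,P')$, and a non-empty word $y$ that leads back.
Both are loops at $z$.
However, $P\cdot xy=P$ contains $p$, while $P\cdot xyx=P'$ does not.
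By Lemma \ref{lem:test}, exactly one of $(xy)^\omega$ and $(xyx)^\omega$ is in $L(\F)$.
This contradicts (M).
\end{proof}

\begin{lemma}\label{lem:descend}
Each $Z_{B,P}$ can be made into an $\F[B,P]$-system, which is a Streett system if $Z$ is.
\end{lemma}

\begin{proof}
We turn a letter $\sigma$ of $\F[B,P]$ into a letter $\varphi(\sigma)$ of $\F$.
We drop the triples in $U\smallsetminus P$ with priority $k+1$, which exist only for even $k$, and we add all triples in $P\times\{k\}\times(U\smallsetminus P)$.
In $\varphi(\sigma)$, all triples that enter $P$ start in $P$ and have priority $<k$, and no triple that enters $U\smallsetminus P$ has both of these properties.
Thus $P\cdot\varphi(\sigma)=P$, and $(z,\sigma)\mapsto z\varphi(\sigma)$ is a transition function on $Z_{B,P}$.

A path over $\varphi(\alpha)$ uses at most one added triple, as it cannot return to $P$.
An accepting path over $\alpha$ uses only finitely many dropped triples, as their priority is odd and the highest in their block.
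Since finite prefixes do not matter, $\alpha\in L(\F[B,P])$ iff $\varphi(\alpha)\in L(\F)$.
As $\varphi$ maps loops to loops, (M) and (S) are inherited from $Z$.
\end{proof}

For Streett systems, the choice of the block has to be remembered as well.

\begin{lemma}\label{lem:streett}
If $Z$ is a Streett system and $B\neq B'$ are eligible, then $Z_{B,P}\cap Z_{B',P'}=\emptyset$ for all $P$ and $P'$.
\end{lemma}

\begin{proof}
As two blocks are eligible, all blocks are odd.
Assume that $z$ is in both sets, and let $p\in P$.
By (\ref{eq:reach}), there is a loop $x$ at $z$ that starts with $\tau_p$ and satisfies $P\cdot x=P$.
Lemma \ref{lem:test} gives $x^\omega\in L(\F)$.
In the same way, $B'$ provides a loop $y$ at $z$ with $y^\omega\in L(\F)$.
The first letter of $x$ forces every path outside $B$ to see the type of its block, and the first letter of $y$ does the same outside $B'$.
So $(xy)^\omega\notin L(\F)$, which contradicts (S).
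\end{proof}

\subsection{Lower bounds}

A \emph{forest} for $\F$ consists of one BHT for each block $(U,k)$, with domain $U$ and on the skeleton of type $k$.
A \emph{record} for a forest lists the occupied inner nodes of all its trees, subject to the same conditions as before, and with the even root first if there is one.
Let $t(\F)$ be the number of forests, and $r(\F)$ the number of forests with a record.

If no block is eligible, then all types are $1$ and $t(\F)=r(\F)=1$.
Otherwise, removing the root of the tree $d$ of an eligible block $B$ leaves a forest for $\F[B,P]$, where $P=d[0]$, and every such forest arises exactly once.
Likewise, a record consists of the root of an eligible block, followed by an arbitrary record for the remaining forest.
Hence
\begin{equation}\label{eq:rec}
t(\F)=\sum_P t(\F[B,P])\ \text{ for each eligible } B,
\qquad
r(\F)=\sum_{B\text{ eligible}}\ \sum_P r(\F[B,P]).
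\end{equation}

\begin{lemma}\label{lem:systems}
Every $\F$-system has at least $t(\F)$ states, and every Streett $\F$-system has at least $r(\F)$ states.
\end{lemma}

\begin{proof}
We use induction on the largest number of occupied inner nodes in a forest for $\F$.
This number is finite by Lemma \ref{lem:size}, and splitting a block decreases it.
If no block is eligible, the claim is that $Z\neq\emptyset$.
Otherwise, Lemmata \ref{lem:split} and \ref{lem:descend} give $|Z|\geq\sum_P|Z_{B,P}|\geq\sum_P t(\F[B,P])$ for any eligible $B$.
For a Streett system, Lemma \ref{lem:streett} allows us to sum over $B$ as well, and $|Z|\geq\sum_B\sum_P r(\F[B,P])$.
The claims follow with (\ref{eq:rec}).
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\mathcal A$ be a deterministic automaton that is equivalent to $\PP_n^c$.
If $\mathcal A$ is a Muller automaton, and in particular if it is a Rabin automaton, then it has at least $\nht(n,c)$ states.
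If $\mathcal A$ is a Streett automaton, and in particular if it is a parity automaton, then it has at least $\lir(n,c)$ states.
\end{theorem}

\begin{proof}
For $\emptyset\neq S\subseteq Q$, let $L_S$ be the language that $\PP_n^c$ accepts from the initial set $S$.
It contains $\{(q,2,q)\}^\omega$ iff $q\in S$, and it does not contain $\emptyset^\omega$.
So these languages are pairwise different, and none of them is empty or universal.

Let $Z_S$ be the set of states from which $\mathcal A$ accepts exactly $L_S$.
The sets $Z_S$ are pairwise disjoint and do not contain $\top$.
The set $Z_S$ is non-empty, as the letter $Q\times\{1\}\times S$ leads into it from the initial state.
It is closed under the letters of the family $\F_S=\{(S,c)\}$, because the successors of $S$ under such a letter are exactly $S$.
On words over these letters, $L_S$ agrees with $L(\F_S)$.
Thus $Z_S$ is an $\F_S$-system, and it is a Streett system if $\mathcal A$ is a Streett automaton.

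The forests for $\F_S$ are the BHTs with domain $S$.
It remains to apply Lemma \ref{lem:systems}, to sum over $S$, and to use Lemma \ref{lem:same}.
\end{proof}

Theorem \ref{thm:lower} contains Theorem 4.8 of \cite{SV},%
\footnote{The numbers refer to the arXiv version of January 2014.
The proof given there uses Lemma 4.6, which does not hold as stated.
In the notation of that paper, take $c=3$, let $\mathcal T$ have the nodes $0\mapsto\{p,q\}$ and $00\mapsto\{p\}$, and let $\mathcal T'$ have the nodes $0\mapsto\{p\}$ and $1\mapsto\{q\}$.
The lemma asks for a word that leads from $\mathcal T$ to $\mathcal T$ without any accepting node, and from $\mathcal T'$ to $\mathcal T$ without rejecting the node $0$.
Along such a word, the node $00$ of the first run and the node $0$ of the second would always carry the same label, but they have to end with $\{p\}$ and $\{p,q\}$.
Our proof does not use this lemma.}
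and it contains their Theorem 4.17 with the factor $1.5$ replaced by $1$.
Together with Theorems \ref{thm:rabin} and \ref{thm:parity} and Lemma \ref{lem:count}, it determines the cost of determinisation.

\begin{corollary}
Determinising parity automata with $n$ states and priorities in $[c]$ takes, in the worst case, exactly $\nht(n,c)$ states for Rabin or Muller acceptance, and exactly $\lir(n,c)$ states for parity or Streett acceptance.
The latter number is in $\Theta\big(n!\,(n-1)!\big)$ for \buchi\ automata, and in $\Theta(n!^2)$ for one-pair Rabin automata.
\end{corollary}

\end{document}
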